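\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Hyperfiniteness for Subshifts of Rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao--Li--Peng--Sun that conjugacy, flip conjugacy and the bi-factor relation on Toeplitz subshifts of topological rank $2$ are hyperfinite and not smooth. The main step is to show that, up to a power of the shift, a conjugacy defined on a minimal subshift of rank $2$ only renames the letters of a higher block presentation. The finite equivalence relations that witness hyperfiniteness can then be written down explicitly. The proof needs no structure theory of Toeplitz subshifts, no recognizability theorem, and no theorem about Borel equivalence relations. It applies to all minimal subshifts of topological rank $2$.
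\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification of minimal subshifts, with complexity measured as in descriptive set theory. Conjugacy of arbitrary subshifts is a universal countable Borel equivalence relation by Clemens \cite{Cl}, and one would like to know for which natural classes of minimal subshifts it is hyperfinite.

Toeplitz subshifts have been the main test case. Thomas \cite{Th} proved that their conjugacy relation is not smooth. Sabok--Tsankov \cite{ST} proved that it is amenable for those with separated holes, and Kaya \cite{Ka} that it is hyperfinite for those with growing blocks. Gao--Li--Peng--Sun then obtained the following result (\cite[Theorem 1.2]{GLPS}), of which we give a simpler proof.

\begin{theorem}[Gao--Li--Peng--Sun \cite{GLPS}]\label{thm:main}
On the class of Toeplitz subshifts of topological rank $2$, each of the following equivalence relations is hyperfinite and not smooth:
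\begin{enumerate}
\item[\rm (1)] conjugacy;
\item[\rm (2)] flip conjugacy;
\item[\rm (3)] the bi-factor relation.
\end{enumerate}
\end{theorem}

We know of two earlier proofs of the hyperfiniteness in (1). The proof in \cite{GLPS} follows the longest filled blocks of the periodic skeletons through a conjugacy. It uses the structure theory of Williams \cite{Wi}, the conjugacy criterion of Downarowicz--Kwiatkowski--Lacroix \cite{DKL} as refined in \cite{Ka}, and a recognizability theorem of Berth\'e--Steiner--Thuswaldner--Yassawi \cite{BSTY}. Very recently, Li--Peng \cite{LP} proved that conjugacy is hyperfinite on all minimal subshifts of finite rank. They start from the bound of Espinoza--Maass \cite{EM} on the number of asymptotic tails, select a family of bispecial words that conjugacies match up, and pass to return words. Both proofs rely on the theorem that a countable Borel equivalence relation reducible to $E_1$ is hyperfinite (see \cite{DJK}). For (2) and (3), the proof in \cite{GLPS} also uses the finite index theorem of Jackson--Kechris--Louveau \cite{JKL}, and for (3) it uses Espinoza's finiteness theorem for symbolic factors \cite{Es}.

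We use none of these results. They are replaced by the following rigidity statement, whose proof takes about a page.

\begin{theorem}\label{thm:rigid}
Let $X$ be a minimal subshift of topological rank $2$ and let $\varphi$ be a factor map from $X$ onto an infinite subshift. Then $\varphi$ is a conjugacy. Moreover, there are $j\in\mathbb Z$ and $m,n\geq 1$ such that $\psi=S^j\varphi$ satisfies
\begin{equation}\label{eq:rec}
x[0,m)=x'[0,m)\iff \psi(x)[0,n)=\psi(x')[0,n)\qquad\text{for all }x,x'\in X.
\end{equation}
\end{theorem}

Thus conjugate subshifts of rank $2$ have a common higher block presentation, up to the names of the letters. Call two subshifts $k$-equivalent if their first higher block presentations with at least $k$ letters are the same up to renaming. These relations increase with $k$, and over a fixed alphabet their classes are finite. This gives hyperfiniteness directly from the definition. The Toeplitz hypothesis plays no role, but the rank does: Theorem~\ref{thm:rigid} fails in rank $3$, and we do not recover the theorem of \cite{LP} for higher ranks.

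Several ideas below come from earlier work. Lemma~\ref{lem:words} is a classical fact of Fine--Wilf type, which Donoso--Durand--Maass--Petite \cite[Section 7]{DDMP} used to study asymptotic components in rank $2$. The idea of applying it on both sides of a conjugacy and comparing the resulting constants is from the proof of \cite[Theorem 5.6]{GLPS}. Our simplification comes from making this comparison for arbitrary pairs of points instead of skeletons, which yields \eqref{eq:rec}, and from indexing the block presentations by their number of letters. The first assertion of Theorem~\ref{thm:rigid} also follows from the known recognizability of two-letter morphisms (\cite{KMP}, \cite[Theorem 3.1]{BSTY}), and the equality of the relations (1) and (3) also follows from the coalescence theorem of \cite{Es}; we give a direct argument. For non-smoothness we follow Thomas \cite{Th} in using Toeplitz sequences with one hole per period.

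Section~\ref{sec:pre} contains the definitions and the lemma on words. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid} and Theorem~\ref{thm:main} in Section~\ref{sec:class}. Section~\ref{sec:open} describes the limits of the method.

\section{Preliminaries}\label{sec:pre}

\subsection{Descriptive set theory}
An equivalence relation $E$ on a Borel space is \textbf{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. It is \textbf{smooth} if there is a Borel map $f$ into $\{0,1\}^{\mathbb N}$ such that $x\,E\,y\iff f(x)=f(y)$.

\subsection{Word combinatorics}
Words are indexed from $0$, and $x[s,t)$ stands for $x(s)\cdots x(t-1)$. An \textbf{agreement interval} of two bi-infinite sequences is a maximal nonempty interval of $\mathbb Z$ on which they coincide. We write it as $[s,t)$, allowing $s=-\infty$ and $t=+\infty$.

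\begin{lemma}[cf.\ {\cite[Lemma 7.1]{DDMP}}]\label{lem:words}
Let $u,v$ be nonempty words that are not powers of a common word. Then there is $a\geq 0$ with the following property. If $y,y'$ are right-infinite concatenations of the blocks $u$ and $v$, with first blocks $u$ and $v$ respectively, then $y[0,a)=y'[0,a)$ and $y(a)\neq y'(a)$.
\end{lemma}

\begin{proof}
We use induction on $|u|+|v|$. If neither word is a prefix of the other, let $a$ be the first position where they differ. Otherwise we may assume by symmetry that $v=uw$. Then $w$ is nonempty, and $u,w$ are not powers of a common word. Splitting each block $v$ into $u$ and $w$, we get $y=uz$ and $y'=uz'$, where $z,z'$ are concatenations of $u$ and $w$ with first blocks $u$ and $w$ respectively. So we obtain $a$ by adding $|u|$ to the constant for $u,w$.
\end{proof}

The mirror image of the lemma holds for left-infinite concatenations.

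\subsection{Subshifts}
Let $S$ be the shift map, $S(x)(i)=x(i+1)$. A \textbf{subshift} is a nonempty closed set $X\subseteq\mathsf A^{\mathbb Z}$ with $SX=X$, where $\mathsf A\subseteq\mathbb Z$ is finite. It is \textbf{minimal} if all its orbits are dense. It is \textbf{Toeplitz} if it is the orbit closure of a \textbf{Toeplitz sequence}, that is, of a point $x$ such that every integer lies in a bi-infinite arithmetic progression on which $x$ is constant.

Let $L_n(X)$ be the set of words of length $n$ that occur in $X$, and let $p_X(n)=|L_n(X)|$. If $X$ is infinite, then $p_X$ is unbounded. If $X$ is infinite and minimal, then
\begin{equation}\label{eq:aper}
x[0,\infty)\neq x[q,\infty)\qquad\text{for all }x\in X\text{ and }q\geq1,
\end{equation}
since otherwise $S^{kq}x$ would converge to a periodic point as $k\to\infty$.

A \textbf{factor map} between subshifts is a continuous surjection commuting with $S$, and a \textbf{conjugacy} is an injective factor map. Put $x^\bot(i)=x(-i)$ and $X^\bot=\{x^\bot\colon x\in X\}$, so that $(X^\bot,S)$ is conjugate to $(X,S^{-1})$. Subshifts $X,Y$ are \textbf{flip conjugate} if $X$ is conjugate to $Y$ or to $Y^\bot$. They are in the \textbf{bi-factor relation} if each has a factor map onto the other.

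Let $\boldsymbol M$ be the space of infinite minimal subshifts with its usual Borel structure, which is generated by the maps $X\mapsto L_n(X)$. Subsets of $\boldsymbol M$ carry the relative Borel structure.

\subsection{Topological rank}
A \textbf{Kakutani--Rokhlin partition} of $X\in\boldsymbol M$ with $K$ \textbf{towers} is a partition
$$\mathcal P=\{S^iB_j\colon 1\leq j\leq K,\ 0\leq i<h_j\}$$
into nonempty clopen sets, called \textbf{atoms}. The atoms $B_j$ are the \textbf{bases} and the atoms $S^{h_j-1}B_j$ are the \textbf{tops}. Since $S$ is a bijection, it maps the union of the tops onto the union of the bases. The \textbf{itinerary} of $x\in X$ is the sequence $\hat x\in\mathcal P^{\mathbb Z}$ with $S^ix\in\hat x(i)$. It is a concatenation of the blocks $(B_j,SB_j,\dots,S^{h_j-1}B_j)$.

The \textbf{topological rank} of $X$ is the least $K$ for which there is a sequence of Kakutani--Rokhlin partitions with at most $K$ towers such that each partition refines the previous one, the diameters of the atoms tend uniformly to $0$, and the unions of the bases decrease to a single point. This is the usual Bratteli--Vershik definition, read through the correspondence of Herman--Putnam--Skau \cite{HPS} between towers and vertices; see also \cite[Section 2.4]{LP}. Let $\boldsymbol R_2$ be the set of $X\in\boldsymbol M$ of topological rank $2$, and let $\boldsymbol T_2$ be the set of Toeplitz subshifts in $\boldsymbol R_2$.

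We say that $\mathcal P$ is \textbf{adapted} to a factor map $\varphi\colon X\to Y$ if $x\mapsto\varphi(x)(0)$ is constant on each atom. By uniform continuity, this holds whenever the atoms are small enough. A partition adapted to the identity has at least two towers, because $X$ is infinite. So the rank is always at least $2$, and we have the following fact, which is all that the proof of hyperfiniteness uses about the rank.
\begin{enumerate}
\item[$(*)$] If $X\in\boldsymbol R_2$ and $\varphi\colon X\to Y$ is a factor map, then $X$ has a Kakutani--Rokhlin partition with two towers that is adapted both to $\varphi$ and to the identity.
\end{enumerate}

\section{Factor Maps on Subshifts of Rank 2}\label{sec:rigid}

Both assertions of Theorem~\ref{thm:rigid} come from the next lemma. It says that passing from itineraries to symbols lengthens all agreement intervals by the same amount.

\begin{lemma}\label{lem:agree}
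Let $\varphi$ be a factor map from $X\in\boldsymbol M$ onto an infinite subshift $Y$, and let $\mathcal P$ be a Kakutani--Rokhlin partition of $X$ with two towers that is adapted to $\varphi$. Then there are $a,b\geq0$ such that the following hold for all $x,x'\in X$.
\begin{enumerate}
\item[\rm (i)] If $\{\hat x(t),\hat x'(t)\}=\{B_1,B_2\}$, then $\varphi(x)$ and $\varphi(x')$ agree on $[t,t+a)$ and differ at $t+a$.
\item[\rm (ii)] If $[s,t)$ is an agreement interval of $\hat x$ and $\hat x'$, then $[s-b,t+a)$ is an agreement interval of $\varphi(x)$ and $\varphi(x')$. If moreover $t$ is finite, then $\{\hat x(t),\hat x'(t)\}=\{B_1,B_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=1,2$, the word $u_j=\varphi(x)[0,h_j)$ is the same for all $x\in B_j$. For any $x\in X$, the sequence $\varphi(x)$ is obtained from $\hat x$ by writing $u_j$ for each passage through the $j$-th tower. Since $Y$ is infinite, $u_1$ and $u_2$ are not powers of a common word. Let $a$ and $b$ be the constants given for $u_1,u_2$ by Lemma~\ref{lem:words} and by its mirror image. Then (i) holds.

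For (ii), note first that $\varphi(x)$ and $\varphi(x')$ agree on $[s,t)$. Suppose $t$ is finite. In an itinerary, an atom that is not a top has only one possible successor. So $\hat x(t-1)=\hat x'(t-1)$ is a top, and $\hat x(t),\hat x'(t)$ are the two bases. By (i), the images agree on $[t,t+a)$ and differ at $t+a$. Symmetrically, if $s$ is finite, then $\hat x(s-1),\hat x'(s-1)$ are the two tops, so the images agree on $[s-b,s)$ and differ at $s-b-1$.
\end{proof}

\subsection{The conjugacy problem}

\begin{definition}
Let $m,n\geq 1$. An \textbf{$(m,n)$-recoding} is a conjugacy $\psi\colon X\to Y$ that satisfies \eqref{eq:rec}.
\end{definition}

\begin{proposition}\label{prop:rec}
If $X\in\boldsymbol R_2$ and $\varphi\colon X\to Y$ is a conjugacy, then $S^j\varphi$ is a recoding for some $j\in\mathbb Z$.
\end{proposition}

\begin{proof}
Take $\mathcal P$ as in $(*)$, and take $a,b$ from Lemma~\ref{lem:agree}. Since $\varphi^{-1}$ is uniformly continuous and the atoms are clopen, there is $r\geq 0$ such that $\varphi(x)[-r,r+1)$ determines $\hat x(0)$. We claim that for all $N>2r$ and all $x,x'\in X$,
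\begin{equation}\label{eq:window}
\hat x[0,N)=\hat x'[0,N)\iff \varphi(x)[-b,N+a)=\varphi(x')[-b,N+a).
\end{equation}
Each side implies $\hat x(r)=\hat x'(r)$, so we may assume that $r$ lies in an agreement interval $[s,t)$ of $\hat x$ and $\hat x'$. The left side then says that $[0,N)\subseteq[s,t)$. By Lemma~\ref{lem:agree}(ii), the right side says that $[-b,N+a)\subseteq[s-b,t+a)$. These conditions are equivalent, which proves the claim.

The claim also holds for the identity in place of $\varphi$, with the same partition and some constants $a_0,b_0$. Hence, for a fixed large $N$ and all $x,x'\in X$,
$$x[-b_0,N+a_0)=x'[-b_0,N+a_0)\iff\varphi(x)[-b,N+a)=\varphi(x')[-b,N+a).$$
Thus $S^{b_0-b}\varphi$ is an $(N+a_0+b_0,\,N+a+b)$-recoding.
\end{proof}

\subsection{The bi-factor problem}

\begin{proposition}\label{prop:inj}
If $X\in\boldsymbol R_2$, then every factor map $\varphi$ from $X$ onto an infinite subshift is injective.
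\end{proposition}

\begin{proof}
Take $\mathcal P$ as in $(*)$, and take $a,b$ from Lemma~\ref{lem:agree}. Suppose $\varphi(x)=\varphi(x')=y$. The pair $(\hat x(i),\hat x'(i))$ takes some value twice. After shifting both points, we may therefore assume that $\hat x(0)=\hat x(q)$ and $\hat x'(0)=\hat x'(q)$ for some $q\geq1$.

Let $[s,t)$ be the agreement interval of $\hat x$ and $S^q\hat x$ that contains $0$, and let $[s',t')$ be that of $\hat x'$ and $S^q\hat x'$. Since $\hat x(i)$ determines $x(i)$, \eqref{eq:aper} shows that $t$ is finite. By Lemma~\ref{lem:agree}(ii), both $[s-b,t+a)$ and $[s'-b,t'+a)$ are the agreement interval of $y$ and $S^qy$ that contains $0$. So $t'=t$, and both $\hat x(t)$ and $\hat x'(t)$ are bases.

Since $\varphi(x)=\varphi(x')$, they are the same base by Lemma~\ref{lem:agree}(i). Thus $\hat x$ and $\hat x'$ have an agreement interval, and it is all of $\mathbb Z$ by Lemma~\ref{lem:agree}(ii). Hence $x=x'$.
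\end{proof}

Propositions~\ref{prop:rec} and~\ref{prop:inj} together prove Theorem~\ref{thm:rigid}.

\section{The Complexity of the Three Relations}\label{sec:class}

\subsection{Hyperfiniteness}
The $m$-th \textbf{higher block presentation} $X^{[m]}$ of $X$ is the set of sequences $(x[i,i+m))_{i\in\mathbb Z}$, $x\in X$, over the alphabet $L_m(X)$. An $(m,n)$-recoding $\psi\colon X\to Y$ gives a bijection
$$\theta\colon L_m(X)\to L_n(Y),\qquad \theta(x[0,m))=\psi(x)[0,n),$$
which carries $X^{[m]}$ onto $Y^{[n]}$ when applied letter by letter. Conversely, every bijection with this property defines an $(m,n)$-recoding.

For $X\in\boldsymbol M$ and $k\geq1$, let $\ell_k(X)$ be the least $n\geq1$ with $p_X(n)\geq k$. This is nondecreasing in $k$ and tends to infinity with $k$.

\begin{lemma}\label{lem:norm}
Let $X,Y\in\boldsymbol M$ and let $\psi\colon X\to Y$ be an $(m,n)$-recoding. If $m\leq\ell_k(X)$ and $n\leq\ell_k(Y)$, then $\psi$ is an $(\ell_k(X),\ell_k(Y))$-recoding.
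\end{lemma}

\begin{proof}
Applying \eqref{eq:rec} to $S^ix$ and $S^ix'$ for $0\leq i\leq j$, we see that $\psi$ is an $(m+j,n+j)$-recoding for every $j\geq0$. In particular $p_X(m+j)=p_Y(n+j)$. The least $j\geq0$ for which this number is at least $k$ equals both $\ell_k(X)-m$ and $\ell_k(Y)-n$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Conjugacy is hyperfinite on $\boldsymbol R_2$, and hence on $\boldsymbol T_2$.
\end{theorem}

\begin{proof}
For $X,Y\in\boldsymbol M$, let $X\,F_k\,Y$ mean that either $X=Y$, or else both subshifts are contained in $\{-k,\dots,k\}^{\mathbb Z}$ and there is an $(\ell_k(X),\ell_k(Y))$-recoding from $X$ to $Y$.

The inverse of an $(m,n)$-recoding is an $(n,m)$-recoding, and an $(l,m)$-recoding followed by an $(m,n)$-recoding is an $(l,n)$-recoding. So $F_k$ is an equivalence relation. By Lemma~\ref{lem:norm}, $F_k\subseteq F_{k+1}$.

Each $F_k$ is Borel. Indeed, $\ell_k$ is Borel, and there are only countably many bijections $\theta$ between finite sets of words. The statement that a given $\theta$ carries $X^{[m]}$ onto $Y^{[n]}$ is the conjunction, over $j\geq0$, of conditions on the finite sets $L_{m+j}(X)$ and $L_{n+j}(Y)$.

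Each $F_k$ has finite classes. Indeed, if $X\,F_k\,Y$ and $Y\neq X$, then with $m=\ell_k(X)$ the subshift $Y$ is the letter-by-letter image of $X^{[m]}$ under one of the finitely many maps $L_m(X)\to\{-k,\dots,k\}$.

Finally, Proposition~\ref{prop:rec} and Lemma~\ref{lem:norm} show that for $X\in\boldsymbol R_2$ and $Y\in\boldsymbol M$,
\begin{equation}\label{eq:union}
X\text{ is conjugate to }Y\iff X\,F_k\,Y\text{ for some }k.
\end{equation}
So the restrictions of the relations $F_k$ witness hyperfiniteness.
\end{proof}

\begin{corollary}\label{cor:hyp}
Flip conjugacy and the bi-factor relation are hyperfinite on $\boldsymbol R_2$, and hence on $\boldsymbol T_2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:inj}, the bi-factor relation on $\boldsymbol R_2$ equals conjugacy.

For flip conjugacy, note that $\ell_k(X^\bot)=\ell_k(X)$. Reversing all words in the bijection $\theta$ then shows that $X\,F_k\,Y$ implies $X^\bot\,F_k\,Y^\bot$. Hence the condition ``$X\,F_k\,Y$ or $X\,F_k\,Y^\bot$'' defines an equivalence relation. These relations are Borel, have finite classes, and increase with $k$. By \eqref{eq:union}, their union on $\boldsymbol R_2$ is flip conjugacy.
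\end{proof}

\subsection{Non-smoothness}\label{sec:ns}
For $c\in\{0,1\}^{\mathbb N}$, let $w_0$ be the empty word and let
$$w_{n+1}=w_n\;c(n)\;w_n\;(1-c(n))\;w_n.$$
Then $|w_n|=2r_n$, where $r_n=(3^n-1)/2$. Since $w_n$ is the central part of $w_{n+1}$, there is a point $x_c$ with $x_c[-r_n,r_n)=w_n$ for all $n$. Let $X_c$ be its orbit closure.

\begin{lemma}\label{lem:family}
The map $c\mapsto X_c$ is a Borel injection into $\boldsymbol T_2$. If $c$ and $c'$ differ in only finitely many places, then $X_c$ and $X_{c'}$ are conjugate.
\end{lemma}

\begin{proof}
For each $n$, the recursion shows that $x_c$ has the form
\begin{equation}\label{eq:holes}
\cdots w_n\,e_{-1}\,w_n\,e_0\,w_n\,e_1\,w_n\cdots,
\end{equation}
where the letters $e_i$ occupy the positions congruent to $r_n$ modulo $3^n$ and depend only on $c(n),c(n+1),\dots$. Any three consecutive letters $e_i$ include both $c(n)$ and $1-c(n)$.

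Taking limits of shifts, we see that every $x\in X_c$ has the form \eqref{eq:holes}, with no three consecutive $e_i$ equal. Call the positions of the $e_i$ the \textbf{$n$-holes} of $x$. In any interval of length $3^{n+1}$, they form the only residue class modulo $3^n$ on which $x$ is not constant. So the $n$-holes are determined by the restriction of $x$ to any such interval, without reference to $c$. It also follows that every $(n+1)$-hole is an $n$-hole.

By \eqref{eq:holes}, $x_c$ is a Toeplitz sequence. The subshift $X_c$ is minimal because each $w_n$ occurs in each of its points. It is infinite because the $n$-holes of the shifts of $x_c$ run through all $3^n$ residue classes.

To compute the rank, let $\mathcal P_n$ partition $X_c$ according to the position and the letter of the unique $n$-hole in $[-r_n,r_n]$. This is a Kakutani--Rokhlin partition with two towers of height $3^n$, whose bases consist of the points with an $n$-hole at $r_n$. An atom of $\mathcal P_n$ determines $x$ on $[-r_n,r_n]$, an interval of length $3^n$. So the diameters of the atoms tend to $0$, and $\mathcal P_{n+1}$ refines $\mathcal P_n$. The unions of the bases decrease because $r_{n+1}=r_n+3^n$, and their intersection is $\{x_c\}$. Thus $X_c\in\boldsymbol T_2$.

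The subshift $X_c$ determines each $w_n$, as the word between consecutive $n$-holes, so it determines $c$. Its words of length at most $3^n$ are those occurring in $w_n0w_n$ or $w_n1w_n$. They depend on finitely many terms of $c$, so $c\mapsto X_c$ is Borel.

Finally, suppose $c$ and $c'$ agree from $n$ on. In each point of $X_c$, keep the letters at the $n$-holes and replace each word $w_n$ between them by the corresponding word for $c'$. This map is continuous, commutes with $S$, and sends $x_c$ to $x_{c'}$. So it maps $X_c$ onto $X_{c'}$, and the opposite replacement is its inverse.
\end{proof}

\begin{proposition}\label{prop:ns}
None of conjugacy, flip conjugacy and the bi-factor relation is smooth on $\boldsymbol T_2$.
\end{proposition}

\begin{proof}
Let $E$ be one of the three relations, and suppose $f\colon\boldsymbol T_2\to\{0,1\}^{\mathbb N}$ witnesses that $E$ is smooth. Since $E$ contains conjugacy, Lemma~\ref{lem:family} shows that the Borel function $c\mapsto f(X_c)$ is unaffected by changing finitely many terms of $c$. By Kolmogorov's zero--one law, applied to each coordinate of $f$, this function is constant almost everywhere for the fair coin measure. Since $c\mapsto X_c$ is injective, some class of $E$ is uncountable. This is impossible, because $E$ is hyperfinite.
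\end{proof}

Theorem~\ref{thm:hyp}, Corollary~\ref{cor:hyp} and Proposition~\ref{prop:ns} prove Theorem~\ref{thm:main}, together with the same statement for all minimal subshifts of topological rank $2$.

\section{A Remark and an Open Problem}\label{sec:open}

With three blocks, the position at which two concatenations first differ can depend on which two blocks they start with. For this reason Proposition~\ref{prop:rec} does not extend to rank $3$.

For an example, repeat the construction of Subsection~\ref{sec:ns} with the recursion $w_{n+1}=w_n0w_n1w_n2w_n0w_n$. The same argument, with $5^n$ in place of $3^n$, gives a Toeplitz subshift of rank at most $3$. The words $w_n\,e\,w_n$, for $e=0,1,2$, converge to points $x_0,x_1,x_2$ that differ only at position $0$, where $x_e(0)=e$. Let $\varphi$ add $3$ to every letter that follows a $2$; this is a conjugacy onto its image. The last difference between $\varphi(x_0)$ and $\varphi(x_1)$ is at $0$, while that between $\varphi(x_0)$ and $\varphi(x_2)$ is at $1$. A recoding preserves the position of the last difference, so no $S^j\varphi$ is a recoding.

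Conjugacy is nevertheless hyperfinite in every finite rank by \cite{LP}. Without a bound on the rank, the following question is open as far as we know.

\begin{problem}[Sabok--Tsankov \cite{ST}]
Is conjugacy hyperfinite on the class of all Toeplitz subshifts?
\end{problem}

\end{document}
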